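\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\H{{\bf H}}
\def\a{\alpha}
\def\Xt{\widetilde{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\eproof{\hfill\rule{3mm}{3mm}\par\medskip}

\title{Chord Distributions and the Number of Hyperbolic Surfaces with a Given Orthospectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The lengths of the geodesic chords of a hyperbolic surface with geodesic boundary are distributed according to a measure on the real line. We show that at most $(2^{14}n)^{4n}$ surfaces of area $2\pi n$ share this measure. It follows that the number of compact surfaces with a given orthospectrum is bounded in terms of the Euler characteristic $\chi$ alone, and that the largest such family has $|\chi|^{\Theta(|\chi|)}$ members.
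\end{abstract}

\section{Introduction}

Let $X$ be an oriented hyperbolic surface with geodesic boundary whose double is complete and of finite area. We allow $X$ to be disconnected, provided that every component has boundary. It may have cusps, and it may have {\em spikes}, which are ideal vertices between infinite boundary geodesics. In this paper a {\em surface} is always of this kind. We write $2\pi n$ for the area of $X$ and $N$ for the number of spikes. If $N=0$ then $n=|\chi(X)|$.

An {\em orthogeodesic} is a geodesic arc, not necessarily simple, which is perpendicular to $\partial X$ at both ends. The lengths $l(\a)$ of the unoriented orthogeodesics, with multiplicity, form the {\em orthospectrum} (see \cite{Bas93}). Almost every unit tangent vector is tangent to a {\em chord}, that is, a geodesic arc with both ends on $\partial X$. The push-forward of the volume measure of $T_1(X)$ under the length of the chord is the {\em chord distribution} $M_X$. Bridgeman \cite{Bri11} computed $M_X$ from the orthospectrum by sorting the chords into homotopy classes. We study the inverse problem of how many surfaces can have the same $M_X$. This is a hyperbolic form of Blaschke's problem on the chords of plane convex bodies (see \cite{MC70}).

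For the length spectrum of closed surfaces of genus $g$, McKean \cite{McK72} showed that isospectral families are finite. Buser \cite{Bus92} bounded their size by $e^{720g^2}$, and Parlier \cite{Par18} by $g^{154g}$. For the orthospectrum of compact surfaces, the analogue of McKean's theorem is due to Masai and McShane \cite{MM23}. Le Quellec \cite{LQ} obtained further finiteness results and showed that a generic surface is determined by its orthospectrum (see also \cite{BLS26}). To our knowledge the analogue of Buser's theorem, a bound depending only on the topology, has remained open. The difficulty is that part of the surface may lie behind a long collar, so that the lengths needed to describe it occur arbitrarily late in the orthospectrum.

We prove such a bound, and it has the correct order of growth. Let $I(n)$ be the largest number of pairwise non-isometric compact connected surfaces of Euler characteristic $-n$ with a common orthospectrum. We show that
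\begin{equation}
\frac{(n-1)!}{12}\ \le\ I(n)\ \le\ (2^{14}n)^{4n}.
\label{count}
\end{equation}
The lower bound comes from finite covers, which were already used to produce examples in \cite{MM23}. The upper bound is the main contribution.

\section{Chord Distributions and Tilings}
\label{background}

We will use the following result.

\begin{theorem}[Bridgeman \cite{Bri11}]
There are finite positive measures $m_l$ on $\R$, one for each $l\ge0$, such that every surface satisfies
\begin{equation}
M_X=N\,m_0+\sum_{\a}m_{l(\a)},
\label{decomp}
\end{equation}
where the sum is over the orthogeodesics of $X$. The mass of $m_0$ is $2\pi^2/3$. For $l>0$ the mass of $m_l$ is $8{\cal L}(1/\cosh^2(l/2))$, where ${\cal L}$ is the Rogers dilogarithm.
\end{theorem}

For $l>0$ the measure $m_l$ is the contribution of the chords joining two geodesics at distance $l$ in $\H^2$. These chords have length at least $l$, and an open set of them has length less than $l+\epsilon$. Thus
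\begin{equation}
\min\,{\rm supp}(m_l)=l.
\label{support}
\end{equation}
The mass of $M_X$ is $4\pi^2n$. So $M_X$ determines $n$, and
\begin{equation}
\sum_\a{\cal L}\left(\frac{1}{\cosh^2(l(\a)/2)}\right)=\frac{\pi^2}{12}(6n-N).
\label{identity}
\end{equation}
As ${\cal L}$ is positive and increasing on $(0,1)$, only finitely many orthogeodesics are shorter than a given bound.

We also need the standard decomposition of a surface along arcs. A {\em hexagon} is a right-angled hexagon whose sides are alternately called {\em boundary sides} and {\em seams}. A {\em monogon} is a disk with one cusp, bounded by one boundary side and one seam meeting at right angles. In both cases a seam may have length zero, and it is then a spike. We call hexagons and monogons {\em tiles}. A tile has area $\pi$ and is determined by the lengths of its seams.

Every family of disjoint simple orthogeodesics on $X$ is contained in a maximal one, and a maximal family cuts $X$ into $2n$ tiles. We call this a {\em tiling}. Its {\em pattern} records the type of each tile, which seams are glued in pairs, and which are spikes. The number $E$ of seams of positive length in $X$ is at most $3n$. The pattern and these $E$ lengths determine $X$.

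The universal cover of a component of $X$ is a convex set $\Xt\subset\H^2$, bounded by a locally finite family of disjoint geodesics. We call these {\em lines}. The orientation gives the lines a cyclic order. Two pairs of lines are {\em linked} if they consist of four distinct lines which alternate in this order. Two distinct lines are at distance zero exactly when they bound a spike. The orthogeodesics correspond to the orbits, under the deck group, of the remaining pairs.

\section{Statement of Results}

Our main result is as follows.

\medskip
{\bf Main Theorem}
{\em Let $X$ be a surface of area $2\pi n$. Up to isometry, there are at most
$$(2^{14}n)^{4n}$$
surfaces $Y$, of any topological type, with $M_Y=M_X$.}
\medskip

The proof uses the decomposition (\ref{decomp}) to pass from chords to orthogeodesics. Given a family of marked surfaces with the same chord distribution, we subtract the contributions of all homotopy classes whose length is constant on the family. What remains is a positive measure common to all members. The bottom of its support is, on each member, the length of the shortest orthogeodesic that varies. We show that this orthogeodesic belongs to a list with at most $9n$ entries, however long it is. Each subtraction therefore places the family in a union of $9n$ hyperplanes, and after $3n$ steps only points are left.

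Removing known lengths from a spectrum and examining the shortest remaining one is an idea of Buser and Parlier \cite{Bus92,Par18}. Recovering a distance from five others is the trilateration step of distance geometry (see \cite{GGTZ}). The disks in section \ref{irreducible} are modelled on the Gabriel graph of a planar point set \cite{GS69}. The adjacent pairs used there give the arc system dual to the cut locus of the boundary (see \cite{BE88,Ush99}).

\section{Orthospectrum Counting Theorem}

A compact surface has $N=0$, so by (\ref{decomp}) its orthospectrum determines its chord distribution. The Main Theorem therefore gives the first half of the next statement. The second half is proved in section \ref{covers}.

\medskip
{\bf Orthospectrum Counting Theorem}
{\em At most $(2^{14}n)^{4n}$ pairwise non-isometric compact surfaces have the same orthospectrum as a given compact surface of Euler characteristic $-n$. For each $n\ge1$ there are at least $(n-1)!/12$ pairwise non-isometric compact connected surfaces of Euler characteristic $-n$ with a common orthospectrum.}

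\section{Families in Moduli Space}

\subsection{Covers of a one-holed torus}
\label{covers}

Take $2n$ hexagons $w_1,\dots,w_n,b_1,\dots,b_n$ with all seams of length $1/2$, and number the seams of each $0,1,2$ in anticlockwise order. Let $\sigma$ be a permutation of $\Z/n\Z$. We glue seams $0$, $1$, $2$ of $w_i$ to the seams with the same number on $b_i$, $b_{i+1}$, $b_{\sigma(i)}$ respectively. This gives a compact connected surface $X_\sigma$ of Euler characteristic $-n$. It is an $n$-fold cover of the one-holed torus $T$ obtained for $n=1$. Every orthogeodesic of $T$ has exactly $n$ lifts, so the orthospectrum of $X_\sigma$ does not depend on $\sigma$.

An orthogeodesic of $X_\sigma$ which is not a seam crosses a seam. If $l$ is its length, the collar lemma in the double gives $\sinh(l)\sinh(1/2)>1$ (see \cite[Corollary 4.1.2]{Bus92}), so $l>1/2$. Thus the seams are exactly the shortest orthogeodesics, and the metric determines the tiling.

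Once we know the orientation, the tile $w_1$ and its seam $0$, the gluing rule recovers the names of all tiles and seams, and hence $\sigma$. There are at most $2\cdot2n\cdot3$ choices for these data. The surfaces $X_\sigma$ therefore represent at least $n!/(12n)$ isometry classes. This proves the lower bound in (\ref{count}).

\subsection{Some Cases}

{\bf Laminations:} Let $\lambda$ be a non-empty geodesic lamination on a closed oriented hyperbolic surface $S$ of genus $g$, and let $S_\lambda$ be the metric completion of $S-\lambda$. As $\lambda$ has area zero, the measure $M_\lambda$ of \cite{Bri11} is the chord distribution of $S_\lambda$, and $n=2g-2$. Hence $M_\lambda$ determines $S_\lambda$ up to at most $(2^{15}g)^{8g}$ possibilities.

\medskip\noindent
{\bf Connected surfaces with spikes:} Suppose we are given only the orthospectrum of a connected surface. By (\ref{identity}) it determines $D=(6n-N)/2$. Counting the seams of the $2n$ tiles gives $2E+N\le6n$, so $E\le D$. Connectedness gives $2n\le E+1\le D+1$. Each value of $n$ determines $N$, and so $M_X$. Thus at most
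$$(D+1)\left(2^{13}(D+1)\right)^{2(D+1)}$$
connected surfaces have this orthospectrum.

\medskip
The next two sections contain the geometry needed for the Main Theorem.

\section{Configurations of four lines}

\begin{lemma}
Let $p,q,r,s$ be distinct lines of $\Xt$.
\begin{enumerate}
\item The distance $d(p,q)$ is determined by the other five distances and the cyclic order of the four lines.
\item The $4\times4$ matrix indexed by the four lines, with diagonal entries $1$ and off-diagonal entries $-\cosh d(\cdot,\cdot)$, has determinant zero.
\end{enumerate}
\label{four}
\end{lemma}

{\bf Proof:} Three lines bound a hexagon, possibly with seams of length zero. They are therefore determined, up to orientation preserving isometry, by their cyclic order and their three distances.

Take two quadruples with the same cyclic order and the same five distances. After an isometry they are $p,q,r,s$ and $p,q',r,s$. Some orientation preserving isometry takes $(q,r,s)$ to $(q',r,s)$. It preserves $r$ and each side of $r$, so it is a translation along $r$. In the same way it is a translation along $s$. Hence it is the identity and $q=q'$.

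The matrix in the second part is the Gram matrix of the outward unit normals of the four lines in the three-dimensional space $\R^{2,1}$.
\eproof

Let $\a$ be an orthogeodesic of length $l$, lifted to the common perpendicular of lines $p$ and $q$. We call $\a$ {\em reducible} if there are two further lines $r,s$ such that the five distances among $p,q,r,s$ other than $d(p,q)$ are all less than $l$. Otherwise $\a$ is {\em irreducible}. We let $D_\a\subset\H^2$ be the closed disk having the lift of $\a$ as a diameter. It is tangent to $p$ and to $q$. A line other than $p,q$ which meets $D_\a$ is called a {\em witness} of $\a$.

\begin{lemma}
An irreducible orthogeodesic $\a$ has at most two witnesses. If it has two, they are tangent to $D_\a$ at opposite ends of a diameter.
\label{witness}
\end{lemma}

{\bf Proof:} Let $r$ be a witness. The only point of $D_\a$ at distance $l$ from the foot of $\a$ on $p$ is its foot on $q$, and this point is not on $r$. Therefore $d(p,r)<l$, and similarly $d(q,r)<l$.

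If $s$ is another witness, irreducibility now gives $d(r,s)\ge l$. So every point of $r\cap D_\a$ is diametrically opposite to every point of $s\cap D_\a$. This forces the two tangencies and leaves no room for a third witness.
\eproof

\section{Irreducible orthogeodesics}
\label{irreducible}

We call two lines {\em adjacent} if some point of $\Xt$ has these two, and no others, as its nearest lines.

\begin{lemma}
There is a tiling of $X$ in which every adjacent pair of lines is joined by a seam, possibly of length zero.
\label{tiling}
\end{lemma}

{\bf Proof:} Let the nearest lines to $z$ be exactly $p$ and $q$. The perpendiculars from $z$ to $p$ and $q$ form a path in $\Xt$. By the triangle inequality, every point of this path has all its nearest lines in $\{p,q\}$. The paths belonging to two linked pairs would have to meet, so adjacent pairs are never linked.

The common perpendiculars of distinct unlinked pairs are disjoint, and adjacency is invariant under the deck group. Hence the adjacent pairs at positive distance give a family of disjoint simple orthogeodesics on $X$. We extend it to a tiling. The adjacent pairs at distance zero bound spikes, which are seams of every tiling.
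\eproof

We fix such a tiling. The {\em neighbors} of a line $r$ are the lines joined to $r$ by a seam.

\begin{lemma}
Let $\a$ be an irreducible orthogeodesic, lifted to join $p$ and $q$.
\begin{enumerate}
\item If $\a$ has no witness, then $\a$ is a seam.
\item If $r$ is a witness of $\a$, then $p$ and $q$ are neighbors of $r$.
\item If $r$ is a witness both of $\a$ and of an irreducible $\a'$ joining $p'$ and $q'$, then $\{p,q\}$ and $\{p',q'\}$ are not linked.
\end{enumerate}
\label{near}
\end{lemma}

{\bf Proof:} Let $z$ be the center of $D_\a$ and let $a$ be the foot of $\a$ on $p$. If there is no witness, the nearest lines to $z$ are exactly $p$ and $q$. This gives the first part.

For the second part it is enough, by symmetry, to show that $p$ and $r$ are adjacent. Suppose first that $r$ meets the interior of $D_\a$. By lemma \ref{witness} it is the only witness. Among the disks in $D_\a$ tangent to $p$ at $a$, take the largest whose interior misses $r$. It is smaller than $D_\a$, so apart from $a$ it lies in the interior of $D_\a$. It therefore touches $p$ and $r$ and meets no other line. Its center lies on $\a$, and so $p$ and $r$ are adjacent.

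Now suppose that $r$ is tangent to $D_\a$. By lemma \ref{witness}, the nearest lines to $z$ are $p,q,r$ and possibly one further line $s$, which touches $D_\a$ opposite to $r$. The directions from $z$ to $p$ and to $r$ make an angle $\theta<\pi$. Let $u$ be the direction bisecting this angle. The geodesic through $z$ in direction $u$ is equidistant from $p$ and $r$. The directions to $q$ and $s$ make the angle $\pi-\theta/2>\theta/2$ with $u$. By the first variation formula and local finiteness, a point slightly beyond $z$ on this geodesic has exactly $p$ and $r$ as its nearest lines.

For the third part we measure distances only to lines other than $r$. None of these meets the interior of $D_\a$. So at every point of $\a$ one of $p,q$ is a nearest line, and at every point of $\a$ other than $z$ the nearest line is unique. The same holds for $\a'$ and its midpoint $z'$. If the pairs are linked, then $\a$ and $\a'$ cross. At the crossing point there are two distinct nearest lines, so this point is both $z$ and $z'$, and $p,q,p',q'$ are all at the same distance from it. Then $p',q',r$ are three witnesses of $\a$, contrary to lemma \ref{witness}.
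\eproof

We now put this information in combinatorial form. For each component of $\partial X$ choose a line $r$ covering it, and let $k$ be the number of boundary sides of tiles on that component. The numbers $k$ add up to at most $6n$. We label the neighbors $p_i$ of $r$ in their order along $r$, which is also their cyclic order.

If the component is closed, then $i$ runs over $\Z$ and the generator of the stabilizer of $r$ shifts $i$ by $k$. Otherwise $i$ runs from $0$ to $k$, and the seams from $r$ to $p_0$ and $p_k$ are spikes. In both cases the seams from $r$ to $p_1,\dots,p_{k-1}$ have positive length.

Consecutive neighbors $p_i,p_{i+1}$ belong to a common tile. If it is a hexagon, they are joined by a seam. If it is a monogon, they are $\gamma^{-1}r$ and $\gamma r$ for a parabolic $\gamma$. Taking $\gamma(z)=z+1$ in the upper half-plane and $r$ a semicircle of radius $\rho$, we have $\cosh d(r,\gamma^jr)=j^2/(2\rho^2)-1$ for $j\neq0$. In this case, therefore,
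\begin{equation}
\cosh d(p_i,p_{i+1})=4\cosh d(r,p_i)+3.
\label{monogon}
\end{equation}

A {\em frame} on $X$ consists of a tiling together with the following data for each boundary component:
\begin{itemize}
\item a choice of $p_0$ modulo the stabilizer of $r$, if the component is closed;
\item a triangulation of the abstract convex polygon with vertices $0,1,\dots,k$ (no data if $k=1$).
\end{itemize}
The {\em entries} of the frame are the following pairs of lines, taken modulo the deck group:
\begin{enumerate}
\item[(a)] the $E$ pairs joined by seams of positive length;
\item[(b)] one pair $\{p_i,p_{i+1}\}$ for each monogon;
\item[(c)] the pairs $\{p_i,p_j\}$ with $j-i\ge2$ which are edges of the triangulations.
\end{enumerate}
We regard the entries as a list in which repetitions are allowed. Each boundary component gives $k-1$ entries of type (c). So a hexagon accounts for at most three entries of types (b) and (c), and a monogon for at most two. There are thus at most $6n$ entries of these types, and at most $9n$ in all.

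\begin{lemma}
Every surface has a frame in which every irreducible orthogeodesic is an entry.
\label{frame}
\end{lemma}

{\bf Proof:} We use the tiling of lemma \ref{tiling}. By lemma \ref{near}, an irreducible orthogeodesic which is not a seam has a lift joining two neighbors $p_i,p_j$ of one of the chosen lines $r$, with $r$ as a witness. If $j=i+1$ it is an entry of type (a) or (b).

For a fixed $r$, let $P$ be the set of all pairs $i<j$ with $j-i\ge2$ which arise in this way. By the third part of lemma \ref{near}, no two pairs in $P$ satisfy $i<i'<j<j'$.

Suppose that the component is closed and $P$ is not empty. Then $P$ is invariant under the shift by $k$. A pair with $j-i>k$ would cross its own shift, so $j-i\le k$ for all pairs. Choose a pair $(i_0,j_0)$ in $P$ for which $j_0-i_0$ is greatest. A pair with $i<i_0<j$ would either cross it or be longer, so there is none. We renumber so that $i_0=0$. Then every pair in $P$ is a shift of one with $0\le i<j\le k$.

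In all cases we obtain non-crossing segments in the polygon with vertices $0,\dots,k$. We complete them to a triangulation.
\eproof

\section{Proof of the Main Theorem}

Two framed surfaces have the same {\em type} if there is an orientation preserving homeomorphism between them which respects the tilings and the data on the boundary components. We fix a model of each type, and identify each framed surface with its model by one such homeomorphism. This identifies the lines, their cyclic order, the spikes, the orthogeodesics and the entries of all surfaces of that type.

If the type has $m$ entries, we let $x(X)\in\C^m$ be the vector whose coordinates are the hyperbolic cosines of the distances between the two lines of each entry. As the entries include the seams, $x(X)$ determines $X$. We need the following two estimates, which are proved in section \ref{calc}.

\begin{lemma}
There are at most $(2^{33}n)^n$ types of framed surfaces of area $2\pi n$.
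\label{types}
\end{lemma}

\begin{lemma}
For each type there are finitely many irreducible affine varieties in $\C^m$ whose union contains $x(X)$ for every $X$ of that type. Each has dimension at most $3n$, and the sum of their degrees is at most $2^{12n}$.
\label{degree}
\end{lemma}

Now consider pairwise non-isometric surfaces with the same chord distribution $M$. They all have the same $n$. We give each a frame as in lemma \ref{frame}, and we let ${\cal F}$ be the set of those having one fixed type. We do not assume that ${\cal F}$ is finite.

\begin{lemma}
Let $A\subset{\cal F}$ have at least two members. There is a number $c>0$, depending only on $A$, with the following property. For each $X\in A$, some entry whose length is not constant on $A$ has length $c$ in $X$.
\label{peel}
\end{lemma}

{\bf Proof:} Let $K$ be the set of all orthogeodesics whose length is constant on $A$. Some seam is not in $K$, because the members of $A$ are not isometric. The measure
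$$R=M-N\,m_0-\sum_{\a\in K}m_{l(\a)}$$
depends only on $A$. By (\ref{decomp}), for every $X\in A$ we have
$$R=\sum_{\a\notin K}m_{l_X(\a)}.$$
We let $c$ be the minimum of the support of $R$. The terms of this sum are positive measures and the orthospectrum is discrete. So (\ref{support}) gives
$$c=\min_{\a\notin K}l_X(\a)\qquad\mbox{for every }X\in A.$$

Fix $X\in A$ and choose $\a\notin K$ with $l_X(\a)=c$. Suppose that $\a$ is reducible in $X$, with lines $p,q,r,s$ as in the definition. Each of the other five pairs either bounds a spike or gives an orthogeodesic of length less than $c$ in $X$. In the first case its distance is zero on all of $A$, and in the second case the orthogeodesic is in $K$. So all five distances are constant on $A$, as is the cyclic order. By lemma \ref{four} the length of $\a$ is constant on $A$, which is a contradiction.

Hence $\a$ is irreducible in $X$, and by the choice of frame it is an entry.
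\eproof

We claim that if $Z\subset\C^m$ is an irreducible variety of dimension $e$, then the set $A=\{X\in{\cal F}\ |\ x(X)\in Z\}$ satisfies
\begin{equation}
|A|\le\deg(Z)\,(9n)^e.
\label{induction}
\end{equation}
We use induction on $e$. The claim is clear if $|A|\le1$. This covers $e=0$, since $x$ is injective on ${\cal F}$.

Otherwise let $c$ be given by lemma \ref{peel}. Then $x(A)$ is covered by the hyperplanes
$$H_j=\{x_j=\cosh c\},$$
where $j$ runs over the coordinates which are not constant on $A$. There are at most $9n$ of these hyperplanes. None contains $Z$, because none contains $x(A)$. So the irreducible components of each $Z\cap H_j$ have dimension $e-1$, and by B\'ezout's theorem their degrees add up to at most $\deg(Z)$. Applying the induction hypothesis to these components gives
$$|A|\le 9n\cdot\deg(Z)\,(9n)^{e-1},$$
which proves (\ref{induction}).

By lemma \ref{degree} and (\ref{induction}) we have $|{\cal F}|\le2^{12n}(9n)^{3n}$. By lemma \ref{types}, the number of surfaces with chord distribution $M$ is therefore at most
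$$(2^{33}n)^n\cdot2^{12n}\cdot(9n)^{3n}=(2^{45}\cdot729)^n\,n^{4n}\le(2^{14}n)^{4n}.$$
\eproof

\section{Counting Calculations}
\label{calc}

{\bf Proof of lemma \ref{types}:} We first count the connected patterns with $t$ tiles. Starting from one seam of one tile, we explore the pattern depth first, examining the seams of each tile in cyclic order. We record the type of the first tile. For each of the at most $2t+1$ seams examined, we record whether it leads to a new hexagon, to a new monogon, or to no new tile. There are at most $2\cdot3^{2t+1}\le54^t$ such records.

A record determines a tree of tiles with at most $t+2$ unglued seams. The pattern is then determined by an involution of these seams, whose fixed points are the spikes. An involution is a perfect matching on a subset of even size, and $2j$ points have at most $j^j$ perfect matchings. So the number of involutions is at most
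$$2^{t+1}\left(\frac t2+1\right)^{\frac t2+1}\le8^t\,t^{t/2}.$$
Thus there are at most $432^t\,t^{t/2}$ connected patterns.

We now allow several components, with $t=2n$ tiles in total. There are fewer than $2^t$ ways to write $t$ as an ordered sum of positive integers $t_i$, and $\prod t_i^{t_i/2}\le t^{t/2}$. The number of patterns is therefore at most
$$864^{2n}(2n)^n\le(2^{21}n)^n.$$

On a boundary component with $k$ sides there are at most $k$ choices of $p_0$. The number of triangulations is the Catalan number $\frac1k\binom{2k-2}{k-1}$. This gives at most $4^k$ choices for the component, and at most $4^{6n}=2^{12n}$ for the whole boundary. The lemma follows.
\eproof

{\bf Proof of lemma \ref{degree}:} We write down one polynomial equation for each entry of type (b) or (c). In these equations, a pair of lines bounding a spike is represented by the constant $1$.

For an entry of type (b) we use the linear equation (\ref{monogon}). An entry $\{p_i,p_j\}$ of type (c) is a side of exactly one triangle $\{i,h,j\}$ of its triangulation with $i<h<j$. For this entry we use the determinant in lemma \ref{four} for the lines $r,p_i,p_h,p_j$. Let $y$ be the coordinate of the entry. Each of the other five pairs is a spike, an entry of type (a) or (b), or an entry of type (c) with a smaller difference of indices. The equation has degree at most $4$. It is quadratic in $y$, with leading coefficient $\xi^2-1$, where $\xi$ is the coordinate of the pair $\{r,p_h\}$. As $0<h<k$, this pair is an entry of type (a).

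Let $W\subset\C^m$ be the common zero set of these equations. Let $U$ be the Zariski open set on which no coordinate of type (a) equals $\pm1$. Then $x(X)\in W\cap U$ for every $X$ of the given type.

On $W\cap U$ the $E$ coordinates of type (a) determine those of type (b). They then determine those of type (c) up to finitely many choices, in order of increasing $j-i$. Hence every irreducible component of $W$ which meets $U$ has dimension at most $E\le3n$. These components are the varieties we want.

B\'ezout's inequality states that the sum of the degrees of all irreducible components of an intersection of hypersurfaces is at most the product of the degrees of the hypersurfaces (see \cite[Example 8.3.1]{Ful98}). We have at most $6n$ equations, each of degree at most $4$. So the sum of the degrees is at most $4^{6n}=2^{12n}$.
\eproof

\section{Growth of the number of surfaces}

Let $I_0(n)$ be defined like $I(n)$, with the further requirement that the surfaces be homeomorphic to one another.

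\begin{theorem}
The functions $I_0$ and $I$ satisfy
$$1\le\liminf_{n\to\infty}\frac{\log I_0(n)}{n\log n}\le\limsup_{n\to\infty}\frac{\log I(n)}{n\log n}\le4.$$
\end{theorem}

{\bf Proof:} A compact connected surface of Euler characteristic $-n$ has genus at most $(n+1)/2$, and the genus determines its topological type. So $I_0(n)\ge2I(n)/(n+3)$. The result now follows from (\ref{count}) and Stirling's formula.
\eproof

Thus $\log I(n)$ has order exactly $n\log n$. We have not determined the leading constant. In the upper bound, a factor $n^n$ counts the patterns, and the covers in section \ref{covers} show that it cannot be removed. The remaining factor $n^{3n}$ counts the order in which the entries appear in the subtraction, and we do not know whether it is needed.

\end{document}
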